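# Short proofs of the Zhu–Sun–Kai theorems on BCH codes of length $(q^m-1)/\lambda$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu, Sun and Kai proved three main results on narrow-sense BCH codes of length $(q^m-1)/\lambda$ with $\lambda\mid q-1$: a dimension formula, weight distributions for $\lambda=2$, and weight distributions for $\lambda=q-1$. We give short, complete proofs of all three, and prove the third for every $\lambda$ and $m$. Beyond basic facts about finite fields, we quote only the textbook count of solutions of a quadratic equation.

## 1. The theorems

Let $q$ be a prime power, $m\ge2$ and $\lambda\mid q-1$. Put
$$N=q^m-1,\qquad n=N/\lambda,\qquad h=\lfloor m/2\rfloor,\qquad K=\mathbb F_{q^m},$$
and fix a primitive element $\alpha$ of $K$. For $1\le\delta\le n$, the narrow-sense BCH code of designed distance $\delta$ is
$$C_\delta=\Big\{c\in\mathbb F_q^n:\ \sum_{\ell=0}^{n-1}c_\ell\,\alpha^{\lambda i\ell}=0\ \text{ for }1\le i<\delta\Big\}.$$
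The subcode $\widehat C_\delta$ also satisfies the equation for $i=0$. Since $\gcd(n,q)=1$, we have $C_\delta=\widehat C_\delta\oplus\mathbb F_q\mathbf 1$. A *coset* is an orbit of multiplication by $q$ modulo $n$, and its least element is its *leader*.

The abstract of [ZSK] announces three results. Theorems A, B and C contain them in the same order. Section 7 translates our formulas into theirs.

**Theorem A (dimension).** *Let $m\ge3$ and $2\le\delta\le(q^{h+1}-1)/\lambda+1$. Then $C_\delta$ has minimum distance at least $\delta$, and*
$$\dim C_\delta=n-m\Big\lceil\frac{(\delta-1)(q-1)}q\Big\rceil+\frac m2E .$$
*For odd $m$, $E=0$. For even $m$, write $\lambda(\delta-1)=Aq^h+B$ with $0\le B<q^h$. Then*
$$E=\begin{cases}F(A)&\text{if }B\ge A,\\ F(A-1)+2\lceil B/\lambda\rceil&\text{if }B<A,\end{cases}$$
*where $F(\lambda s+r)=\lambda s^2+2rs+\max(0,2r-\lambda+1)$ for $0\le r<\lambda$.*

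**Theorem B (weights for $\lambda=2$).** *Let $q$ be odd and $\lambda=2$. Put $R=q^{\lfloor(m-1)/2\rfloor}$ and*
$$\delta_i=\tfrac12\big(N-q^{m-1}-q^{i-1}R\big)\qquad(i=1,2).$$
*Let $\kappa=m$ for odd $m$, and $\kappa=m/2$ for even $m$. Then $\delta_1,\delta_2$ are the two largest coset leaders, $\dim\widehat C_{\delta_1}=\kappa$ and $\dim\widehat C_{\delta_2}=\kappa+m$. The weight enumerators of $\widehat C_{\delta_i}$ and $C_{\delta_i}$ are*
$$\widehat W(z)=1+\sum T\,z^{(q-1)(q^{m-1}-u)/2},$$
$$W(z)=\widehat W(z)+(q-1)z^n+\frac{q-1}2\sum T\Big(z^{(N-q^{m-1}+u-|v|)/2}+z^{(N-q^{m-1}+u+|v|)/2}\Big),$$
*where the sums run over the applicable rows of this table:*

| $m$ | $i$ | $u$ | $\lvert v\rvert$ | $T$ |
|---|---|---|---|---|
| odd | 1 | $0$ | $R$ | $N$ |
| even | 1 | $-R$ | $0$ | $qR-1$ |
| odd | 2 | $R$ | $0$ | $NR(R+1)/2$ |
| odd | 2 | $-R$ | $0$ | $NR(R-1)/2$ |
| odd | 2 | $0$ | $R$ | $N(q^{m+2}-q^{m+1}-q^m+q^2)/(q^2-1)$ |
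| odd | 2 | $0$ | $qR$ | $N(R^2-1)/(q^2-1)$ |
| even | 2 | $R$ | $0$ | $Nq(qR+1)/(2q+2)$ |
| even | 2 | $-R$ | $0$ | $q(qR-1)(q^m-2q^{m-1}+1)/(2q-2)$ |
| even | 2 | $-qR$ | $0$ | $N(R-1)/(q^2-1)$ |
| even | 2 | $0$ | $qR$ | $NR$ |

*In particular, $C_{\delta_i}$ has minimum distance $\delta_i$. The restriction of $\widehat C_{\delta_i}$ to its first $N/(q-1)$ coordinates has weight enumerator $1+\sum Tz^{q^{m-1}-u}$.*

**Theorem C (the largest leader).** *For any $\lambda\mid q-1$ and $m\ge2$, the largest coset leader modulo $n$ is*
$$\delta^*=\frac1\lambda\Big(N-\sum_{j=1}^{\lambda}q^{\lceil jm/\lambda\rceil-1}\Big).$$
*Its coset has size $\mu=m/\gcd(m,\lambda)$. The code $\widehat C_{\delta^*}$ has dimension $\mu$, all its nonzero words have weight $n(q-1)q^{\mu-1}/(q^\mu-1)$, and it meets the Griesmer bound.*

## 2. Previous proofs and what is new

**Dimension.** The proof in [ZSK] quotes [AKS] for odd $m$. For even $m$ it quotes the classification of leaders in [LDL], sorts the non-leaders into three families, and obtains a formula with eleven cases, one of which is proved in detail. Zheng, Sze and Huang [ZSH] reach the larger range $\lambda(\delta-1)<q^{\lfloor(2m-1)/3\rfloor+1}$ through a finer classification and a series of floor-sum lemmas. We prove Theorem A by counting the collisions between rotations directly. They form a single set of lattice points.

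**Weights for $\lambda=2$.** The case $q=3$ is due to Li, Ding, Xiong and Ge [LDXG]. The proof in [ZSK] finds the leaders by a case analysis of digits. For odd $m$ it then uses Gauss sums and a third moment, which requires solving two equations in three unknowns over $K$. For even $m$ it quotes the value distribution from Luo, Tang and Wang [LTW]. Ling, Mesnager, Qi and Tang [LMQT] cover more designed distances, using the leader lemmas of [ZSK] and Schmidt's theory [S] of the association scheme of symmetric bilinear forms. Further extensions are listed in [ZSH, Table I].

Our proof treats both parities together and uses none of these tools. Combining the BCH bound with moments is a classical method going back to Kasami, and [ZSK] also uses that bound. The new step is to apply the degree bound to every level set of a quadratic form and to examine *the case of equality*. Only four types of form survive, so a mean and two variances determine their numbers.

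**The largest leader.** For $\lambda=q-1$, $q>3$ and $m\ge q$, [ZSK] finds $\delta^*$ when $m\equiv0,1,2\pmod{q-1}$, and finds the weights when $m\equiv1,2$. Wang, Wang, Li and Wu [WWLW] find $\delta^*$ for $\lambda=q-1$ and all $m\ge4$ by a longer analysis of digits. We use the minimum-prefix argument of the cycle lemma [DM], with no congruence cases. The extremal digit string is a power of a Christoffel word. The properties of such words that we need are classical [R], and we prove them on the spot.

Theorems A and B are thus known statements with new proofs, and we do not claim the larger ranges of [ZSH] or [LMQT]. To my knowledge, Theorem C has not been stated for general $\lambda$.

## 3. Codewords as polynomials

This section recalls the standard description of Mattson and Solomon [MS]. Passing from modulus $n$ to modulus $N$ is also standard and appears in [ZSK].

An *exponent* is a multiple $e$ of $\lambda$ with $0<e<N$, written with $m$ digits in base $q$. Its digit sum is a positive multiple of $\lambda$, because $q\equiv1\pmod\lambda$. The numbers $eq^j\bmod N$ are its *rotations*, obtained by shifting the digits cyclically. Let $\mu(e)$ be the number of distinct rotations. Call $e$ *maximal* if it is the largest of them.

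The map $i\mapsto N-\lambda i$ reverses order and commutes with multiplication by $q$. So for $0<i<n$,
$$i\text{ is a coset leader}\iff N-\lambda i\text{ is maximal},\tag{1}$$
and the coset of $i$ has size $\mu(N-\lambda i)$.

By Fourier inversion, each $c\in K^n$ equals $(f(\alpha^\ell))_{0\le\ell<n}$ for a unique polynomial
$$f=\sum_{0\le e<N,\ \lambda\mid e}f_ex^e,\qquad\text{namely}\quad nf_e=\sum_\ell c_\ell\,\alpha^{-e\ell}.$$
By uniqueness, $c\in\mathbb F_q^n$ if and only if $f_{qe\bmod N}=f_e^q$ for all $e$. The equations defining $C_\delta$ say that $\deg f\le N-\lambda\delta$, and the extra equation for $\widehat C_\delta$ says that $f_0=0$. Then $f$ has degree at most $n-\delta$ in $x^\lambda$, which gives the BCH bound: every nonzero word has weight at least $\delta$.

Let $\operatorname{Tr}_j$ be the trace from $\mathbb F_{q^j}$ to $\mathbb F_q$. Grouping the terms of $f$ by rotation class, we see that the words of $\widehat C_\delta$ are the evaluations of the functions
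$$\sum_{e\text{ maximal},\ e\le N-\lambda\delta}\operatorname{Tr}_{\mu(e)}(a_ex^e),\qquad a_e\in\mathbb F_{q^{\mu(e)}}.\tag{2}$$
The word determines the $a_e$. On $K$, the function (2) is given by a polynomial of degree at most $N-\lambda\delta$.

## 4. Proof of Theorem A

Put $D=\lambda(\delta-1)<q^{h+1}$. The codimension of $C_\delta$ is $|Z|$, where $Z$ is the set of all rotations of exponents $x\le D$. Let $S$ be the set of exponents $x\le D$ with $q\nmid x$. Dividing by powers of $q$ shows that every rotation class in $Z$ meets $S$. Also
$$|S|=\delta-1-\lfloor(\delta-1)/q\rfloor=\lceil(\delta-1)(q-1)/q\rceil .$$

Suppose that $x,y\in S$ and $y\equiv xq^j\pmod N$ with $0<j<m$. We allow $x=y$. If $j<m-h$, then $xq^j<N$, so $y=xq^j$, contradicting $q\nmid y$. Hence $j\ge m-h$. Exchanging $x$ and $y$ gives $m-j\ge m-h$. Therefore $m=2h$ and $j=h$: the only possible collision is a half-turn.

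Let $S'$ consist of those $x\in S$ whose half-turn lies in $S$, with $S'=\varnothing$ for odd $m$. An element of $S\setminus S'$ is the only element of $S$ in a class of size $m$. An element of $S'$ is either the only one in a class of size $m/2$, or one of two in a class of size $m$. Thus
$$|Z|=m|S|-\tfrac m2|S'|.$$

It remains to show that $|S'|=E$ for even $m$. For $0\le a,b<q^h$, the half-turn of $aq^h+b$ is $bq^h+a$. If both are at most $D$, then $a,b\le A<q$. So $S'$ corresponds to the pairs
$$(a,b)\in[1,A]^2\quad\text{with}\quad\lambda\mid a+b,\quad aq^h+b\le D,\quad bq^h+a\le D .$$

For $t=\lambda s+r$, the number of pairs in $[1,t]^2$ with $\lambda\mid a+b$ is $F(t)$. Indeed, the interval $(r,t]$ contains each residue modulo $\lambda$ exactly $s$ times, which accounts for $\lambda s^2+2rs$ pairs. The other pairs lie in $[1,r]^2$ and have $a+b=\lambda$, and there are $\max(0,2r-\lambda+1)$ of these.

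If $B\ge A$, the two inequalities hold automatically, and $|S'|=F(A)$. If $B<A$, we get the $F(A-1)$ pairs in $[1,A-1]^2$, together with $(A,b)$ and $(b,A)$ for $1\le b\le B$ and $b\equiv-A\equiv B\pmod\lambda$. There are $\lceil B/\lambda\rceil$ such $b$. ∎

## 5. Proof of Theorem B

Here $q$ is odd, $\lambda=2$ and $R=q^{m-1-h}$.

### Step 1. The codewords are quadratic forms

**Lemma.** *Let $0\le g\le h$ and $4(g+1)>m$. The maximal exponents $e\le q^{m-1}+q^{m-1-g}$ are exactly the numbers $q^{m-1}+q^{m-1-j}$ with $g\le j\le h$.*

*Proof.* Arrange the $m$ digit positions in a cycle, and regard a digit $d$ as $d$ tokens at its position. The number of tokens is positive and even.

Suppose there are at least four. Since $4(g+1)>m$, two of them are at cyclic distance $j\le g$. Some rotation of $e$ then equals $q^{m-1}+q^{m-1-j}$ plus a positive contribution from the other tokens. This exceeds the assumed bound on the maximal exponent $e$.

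So there are exactly two tokens, at some cyclic distance $j\le h$. The largest rotation of such a string is $q^{m-1}+q^{m-1-j}$, and it satisfies the bound if and only if $j\ge g$. ∎

Take $g=h-1$, which is allowed because $4h>m$. The two least maximal exponents are
$$e_i=q^{m-1}+q^{i-1}R=N-2\delta_i\qquad(i=1,2).$$
By (1), $\delta_1$ and $\delta_2$ are the two largest leaders. The exponents $e_1,e_2$ are rotations of $q^h+1$ and $q^{h-1}+1$. A string with two tokens has $m$ distinct rotations unless the tokens are opposite, in which case it has $m/2$. Hence $\mu(e_1)=\kappa$ and $\mu(e_2)=m$.

By (2), evaluation identifies $\widehat C_{\delta_2}$ with the space $V_2$ of functions
$$Q(x)=\operatorname{Tr}_\kappa\big(ax^{q^h+1}\big)+\operatorname{Tr}_m\big(bx^{q^{h-1}+1}\big),\qquad a\in\mathbb F_{q^\kappa},\ b\in K,$$
and identifies $\widehat C_{\delta_1}$ with the subspace $V_1$ where $b=0$. This gives the dimensions. Each $Q\in V_i$ is a quadratic form on the $\mathbb F_q$-space $K$, and is also given by a polynomial of degree at most $e_i$.

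Let $\eta$ be the quadratic character of $\mathbb F_q$, with $\eta(0)=0$. Put $\nu(0)=q-1$ and $\nu(c)=-1$ for $c\ne0$. We use the following classical fact [LN, Theorems 6.26 and 6.27]. *If $Q$ is a quadratic form of rank $r$ in $m$ variables over $\mathbb F_q$, then for all $c\in\mathbb F_q$,*
$$\#\{x:Q(x)=c\}=q^{m-1}+\nu(c)u+\eta(c)v,\tag{3}$$
*where $(u,v)=(\pm q^{m-1-r/2},0)$ for even $r$, and $(u,v)=(0,\pm q^{m-(r+1)/2})$ for odd $r$. The sign depends only on $Q$.*

The zero form has $(u,v)=(q^{m-1},0)$. Since $r\le m$, every form satisfies one of
$$|u|\in\{R,qR,q^2R,\dots\},\ v=0,\qquad\text{or}\qquad u=0,\ |v|\in\{q^h,q^{h+1},\dots\}.\tag{4}$$
Note that $q^h=R$ for odd $m$ and $q^h=qR$ for even $m$.

The points $\alpha^\ell$ with $0\le\ell<n$ represent $K^*/\{\pm1\}$, and $Q(-x)=Q(x)$. So (3) gives
$$\operatorname{wt}(Q)=\tfrac12(q-1)(q^{m-1}-u),\qquad\operatorname{wt}(Q-c)=\tfrac12\big(N-q^{m-1}+u-\eta(c)v\big)\quad(c\ne0).$$
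The first $N/(q-1)$ points represent $K^*/\mathbb F_q^*$, and on them $Q$ has weight $q^{m-1}-u$. All three enumerators therefore follow once we show that the table counts the nonzero $Q\in V_i$ by their *type* $(u,|v|)$.

### Step 2. The degree bound limits the types

Let $0\ne Q\in V_i$ and put $L=q^{i-1}R$. For each $c\in\mathbb F_q$, the polynomial $Q-c$ has at most $e_i=q^{m-1}+L$ roots. By (3),
$$|v|\le L,\qquad -L\le u\le\frac L{q-1}<L.\tag{5}$$

*If $u=-L$, then $m$ is even.* Indeed, in this case $Q-c$ has exactly $e_i$ distinct roots in $K$ for every $c\in\mathbb F_q^*$. They are nonzero and come in pairs $\pm x_j$. So, with $\gamma$ the leading coefficient of $Q$,
$$Q(x)-c=\gamma\prod_{j=1}^{e_i/2}(x^2-x_j^2).$$
Setting $x=0$ shows that the class of $c$ modulo squares of $K^*$ does not depend on $c$. Comparing with $c=1$, every element of $\mathbb F_q$ is a square in $K$. Hence $\mathbb F_{q^2}\subseteq K$, and $m$ is even.

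Together with (4) and (5), this leaves only the following types.

| | $m$ odd | $m$ even |
|---|---|---|
| $i=1$ | $(0,R)$ | $(-R,0)$ |
| $i=2$ | $(\pm R,0),\ (0,R),\ (0,qR)$ | $(\pm R,0),\ (-qR,0),\ (0,qR)$ |

This settles $i=1$, since all $q^\kappa-1$ nonzero forms have the same type.

### Step 3. A mean and two variances

Choose $Q$ uniformly at random from $V_2$. Let $X$ be a set of representatives of $K^*/\mathbb F_q^*$.

*The values $Q(x)$, $x\in X$, are uniform and pairwise independent.* Each linear functional $Q\mapsto Q(x)$ is nonzero, so it suffices to show that no two are proportional. Suppose $Q(y)=cQ(x)$ for all $Q$. By nondegeneracy of the trace, $z=y/x$ satisfies
$$z^{q^h+1}=c=z^{q^{h-1}+1}.$$
Hence $z^q=z$, so $z\in\mathbb F_q^*$ and $x=y$.

The functions $1,\nu,\eta$ on $\mathbb F_q$ are mutually orthogonal, with $\sum\nu^2=q(q-1)$ and $\sum\eta^2=q-1$. So (3) gives
$$\sum_{x\in K}\nu(Q(x))=q(q-1)u,\qquad\sum_{x\in K}\eta(Q(x))=(q-1)v.$$
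The summands are unchanged when $x$ is multiplied by an element of $\mathbb F_q^*$. Removing $x=0$ and dividing by $q-1$, we get
$$qu-1=\sum_{x\in X}\nu(Q(x)),\qquad v=\sum_{x\in X}\eta(Q(x)).$$
Each sum has $N/(q-1)$ pairwise independent terms of mean zero. The terms have variance $q-1$ in the first sum and $(q-1)/q$ in the second. Therefore
$$\mathbb E(qu-1)=0,\qquad\mathbb E(qu-1)^2=N,\qquad\mathbb E\,v^2=N/q .$$
In particular, $\mathbb E\,u=1/q$ and $\mathbb E\,u^2=q^{m-2}$. Put $k=\kappa+m$ and remove the zero form. Summing over the nonzero $Q\in V_2$ gives
$$\sum u=\frac{q^k-q^m}q,\quad\ \sum u^2=q^{m-2}(q^k-q^m),\quad\ \sum v^2=q^{k-1}N,\quad\ \sum1=q^k-1.\tag{6}$$

Let $a_\pm$, $a_2$, $b_1$, $b_2$ be the numbers of nonzero forms of types $(\pm R,0)$, $(-qR,0)$, $(0,R)$, $(0,qR)$.

For odd $m$ we have $k=2m$, $R^2=q^{m-1}$ and $a_2=0$. Then (6) reads
$$a_+-a_-=RN,\qquad a_++a_-=R^2N,$$
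$$b_1+q^2b_2=q^mN,\qquad a_++a_-+b_1+b_2=(q^m+1)N.$$
So $a_\pm=NR(R\pm1)/2$, $(q^2-1)b_2=(R^2-1)N$ and $b_1=q^mN-q^2b_2$.

For even $m$ we have $k=3h$ and $b_1=0$. With $H=q^h=qR$, (6) reads
$$a_+-a_--qa_2=H(H-1),\qquad a_++a_-+q^2a_2=H^2(H-1),$$
$$b_2=RN,\qquad a_++a_-+a_2+b_2=H^3-1 .$$
The last three equations give $(q^2-1)a_2=(R-1)N$. The first two then give
$$2a_+=HN-q(q-1)a_2,\qquad 2a_-=H(H-1)^2-q(q+1)a_2 .$$

These are the entries of the table. In each case some form has $|v|=L$ or $u=-L$, and so gives a word of weight $\delta_i$. By the BCH bound, $\delta_i$ is the minimum distance. ∎

## 6. Proof of Theorem C

List the digits of an exponent $x$ starting from the most significant, and repeat them periodically. Let $P_k(x)$ be the sum of the first $k$ digits. Summation by parts gives
$$x=P_m(x)+(q-1)\sum_{k=1}^{m-1}P_k(x)\,q^{m-1-k}.\tag{7}$$
Thus $x$ is an increasing function of its prefix sums. The rotation $xq^s\bmod N$ has prefix sums $P_{s+k}(x)-P_s(x)$.

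Put $\rho=\lambda/m$ and $e=\sum_{j=1}^\lambda q^{\lceil jm/\lambda\rceil-1}$. There are no carries in this sum, since $\lambda<q$. So $e$ has digit sum $\lambda$ and is an exponent. For $0\le k\le m$, the $j$th term falls in the first $k$ positions exactly when $\lambda-j<k\rho$. By this and periodicity,
$$P_k(e)=\lceil k\rho\rceil\qquad\text{for all }k\ge0.$$

**The leader.** Since $\lceil(s+k)\rho\rceil-\lceil s\rho\rceil\le\lceil k\rho\rceil$, equation (7) shows that $e$ is maximal.

Now let $x$ be any exponent, with digit sum $w\ge\lambda$. Choose $s$ to minimise the periodic function $P_s(x)-sw/m$. Then for all $k\ge0$,
$$P_{s+k}(x)-P_s(x)\ge kw/m\ge k\rho .$$
The left side is an integer, so it is at least $P_k(e)$. By (7), some rotation of $x$ is at least $e$. Hence $e$ is the least maximal exponent, and by (1), $\delta^*=(N-e)/\lambda$ is the largest leader.

**The size of its coset.** If the digits of $e$ have period $s$, then $mP_s(e)=P_{ms}(e)=s\lambda$, so $s\rho$ is an integer. Conversely, if $s\rho$ is an integer, rotation by $s$ preserves all prefix sums. So $\mu(e)$ is the denominator of $\rho$, which is $\mu$. Write $\rho=\lambda'/\mu$, with $\gcd(\lambda',\mu)=1$.

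**The weights.** Let $e'$ be the number formed by the first $\mu$ digits of $e$. It has digit sum $\lambda'$, and $e=e'N/(q^\mu-1)$. Put $M=(q^\mu-1)/(q-1)$. We claim that
$$\gcd(e',M)=1.\tag{8}$$
This is clear if $\mu=1$. Otherwise choose $s>0$ with $s\lambda'\equiv-1\pmod\mu$. Rotating $e'$ by $s$ gives the prefix sums
$$\lceil(s+k)\rho\rceil-\lceil s\rho\rceil=\lceil(k\lambda'-1)/\mu\rceil\qquad(1\le k\le\mu).$$
These equal $\lceil k\rho\rceil$, except at the unique $k_0<\mu$ with $k_0\lambda'\equiv1\pmod\mu$, where the value is smaller by one. Applying (7) to strings of length $\mu$ gives
$$e'q^s\equiv e'-(q-1)q^{\mu-1-k_0}\pmod{q^\mu-1}.$$
So a prime dividing both $e'$ and $M$ divides $q-1$. Modulo that prime, $e'\equiv\lambda'$ and $M\equiv\mu$. This contradicts $\gcd(\lambda',\mu)=1$ and proves (8).

Let $\beta=\alpha^e$. By (2),
$$\widehat C_{\delta^*}=\big\{(\operatorname{Tr}_\mu(a\beta^\ell))_{0\le\ell<n}:\ a\in\mathbb F_{q^\mu}\big\},$$
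and this code has dimension $\mu$. The element $\beta$ is the $e'$th power of a primitive element of $\mathbb F_{q^\mu}$. By (8), it generates the group $\mathbb F_{q^\mu}^*/\mathbb F_q^*$ of order $M$. As $\beta^n=1$, the powers $\beta^\ell$ with $0\le\ell<n$ visit each of the $M$ classes $n/M$ times.

A nonzero linear functional is nonzero on exactly $q^{\mu-1}$ classes. Every nonzero word therefore has weight $d=(n/M)q^{\mu-1}$. Finally, $\sum_{j=0}^{\mu-1}\lceil d/q^j\rceil=n$, which is equality in the Griesmer bound. ∎

## 7. Agreement with the statements in [ZSK]

This section only translates notation. Numbering follows the arXiv version of [ZSK].

**Theorem A.** For odd $m$ this is their Theorem 1. For even $m$, write $A=\lambda s+r$ with $0\le r<\lambda$, and put $c=(r+B)/\lambda=\lceil B/\lambda\rceil$. Then $\delta-1=sq^h+r(q^h-1)/\lambda+c$, and our formula expands to
$$E=\begin{cases}\lambda s^2+2(c-s)+1&\text{if }r=0,\ c<s,\\ \lambda s^2+2(r-1)s+2c+\max(0,2r-\lambda-1)&\text{if }r\ge1,\ c\le s,\\ \lambda s^2+2rs+\max(0,2r-\lambda+1)&\text{otherwise.}\end{cases}$$
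In the last line, $B<A$ forces $c=s+1$ and $2r>\lambda$, and then $F(A-1)+2c=F(A)$.

In the notation of their Theorem 3, we have $\delta_h=s$, $\varepsilon=A$ in part (i), and $\vartheta=r$ whenever $c\ge1$. In the first two lines above, $\delta_0=c+r(q-1)/\lambda$. Resolving the maxima gives their eleven cases.

**Theorem B.** Collecting equal powers of $z$ gives the weight distributions in their Theorems 4–8. The Griesmer statement in their Theorem 4 is Theorem C with $\lambda=2$. For example, $q=3$, $m=4$, $i=2$ gives $(a_+,a_-,a_2,b_2)=(300,168,20,240)$ and
$$W=1+280z^{22}+300z^{24}+336z^{25}+240z^{27}+600z^{28}+168z^{30}+240z^{31}+20z^{36}+2z^{40},$$
as in their example. For $m\ge6$, the Lemma with $g=h-2$ also gives the third largest leader, which is their Lemma 11.

**Theorem C.** Take $\lambda=q-1$. The three cases of their Lemma 16 are as follows.

| $m$ | $\lceil jm/\lambda\rceil-1$ | $\mu$ |
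|---|---|---|
| $a\lambda+1$ | $aj$ | $m$ |
| $a\lambda+2$ | $aj$ for $j\le\lambda/2$, otherwise $aj+1$ | $m$ for even $q$, $m/2$ for odd $q$ |
| $(a+1)\lambda$ | $(a+1)j-1$ | $a+1$ |

The weight is $q^{m-1}$ when $\mu=m$, and $(q^{m/2}+1)q^{m/2-1}$ when $\mu=m/2$. This is their Theorem 9.
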